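\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\piL}{\pi^{\mathrm{L}}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

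\begin{document}

\title[The local Nori fundamental group]
{An elementary approach to the local Nori fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Romagny, Tonini and Zhang
on the local Nori fundamental group scheme. The first one embeds the purely
inseparable extensions of a field among the subgroups of its local
fundamental group. The second one says that a map to a normal algebraic
stack with non-empty reduced geometric generic fiber is surjective on local
fundamental groups. We deduce both from the fact that a function on a local
torsor has a power which is a function on the base. The proofs use neither
gerbes nor Tannaka duality, and they work over any base field.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic $p>0$. Call a group scheme over $k$
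\emph{local} if it is finite and connected, and \emph{pro-local} if it is a
cofiltered limit of local ones. The \emph{local Nori fundamental group} of a
reduced algebraic stack $\sX$ over $k$ is the pro-local group scheme
$\piL(\sX/k)$ characterized by bijections
\begin{equation}\label{UP}\tag{$*$}
\Hom_k(\piL(\sX/k),G)\simeq \Hl^1(\sX,G),
\end{equation}
natural in the local group scheme $G$. Here $\Hl^1(\sX,G)$ is the set of
isomorphism classes of fppf $G$-torsors over $\sX$. When $\sX$ is the
spectrum of a field $K$ we write $\piL(K/k)$.

This group has its origin in the fundamental group scheme of Nori
\cite{No82}, which classifies pointed torsors. Its local version was studied
for schemes by Zhang \cite{Zh18} and, in the language of fundamental gerbes
of Borne and Vistoli \cite{BV15}, by Tonini and Zhang \cite{TZ19}. Romagny,
Tonini and Zhang \cite{RTZ} introduced it in the above form, for $k$ perfect,
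and compared it with the absolute Galois group. The purpose of the present
paper is to derive their two main theorems directly from \eqref{UP}.

\begin{center} $\therefore$ \end{center}

The first theorem is one half of a Galois correspondence. We identify the
purely inseparable extensions of a field $K$ with the fields lying between
$K$ and its perfect closure $K^\perf$.

\begin{mainthm}[\cite{RTZ}, for $k$ perfect]\label{thm I}
Let $K/k$ be a field extension. For every purely inseparable extension $E/K$,
finite or not, the homomorphism
\[
\piL(E/k)\arr\piL(K/k)
\]
is a closed embedding. Given two such extensions $E_1$ and $E_2$, we have
$\piL(E_1/k)\subseteq\piL(E_2/k)$ inside $\piL(K/k)$ if and only if
$E_2\subseteq E_1$.
\end{mainthm}

In \cite[\S 1]{RTZ} this is first shown, by a short argument, for the Tannaka
group of a certain tensor category. Most of the work lies in proving that this
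group satisfies \eqref{UP}. That step, \cite[\S 2]{RTZ}, relies on the local
Nori gerbe, on the computation of its representations in
\cite[Theorem 7.1]{TZ19}, and on the unique neutrality of pro-local gerbes
over a perfect field.

We replace all of this by one matrix. If $P$ is a $G$-torsor over $E$, then
the isomorphism $P\times_k G\simeq P\times_E P$, written in bases, is an
invertible matrix $u$ of functions on $P$. For a large power $q$ of $p$, the
$q$-th powers of its entries belong to $K$. Thus $u$ maps $P$ to a fiber of
the Frobenius of $\GL_n$ over a $K$-point, and this fiber is a torsor defined
over $K$ (see~\ref{matrix}). The closed embedding follows at once.

The second theorem concerns surjectivity.

\begin{mainthm}[\cite{RTZ}, for $k$ perfect]\label{thm II}
Let $f\colon\sV\to\sX$ be a map of algebraic stacks over $k$, where $\sV$ is
reduced and $\sX$ is normal, quasi-separated and irreducible. Assume that the
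geometric generic fiber of $f$ is non-empty and reduced. Then
\[
\piL(\sV/k)\arr\piL(\sX/k)
\]
is surjective. The assumption on the fiber holds in each of the following
cases:
\begin{enumerate}
\item[{\rm (1)}] $f$ is flat and geometrically reduced, with non-empty open
image;
\item[{\rm (2)}] $\sV$ is a generic point of a smooth atlas of $\sX$.
\end{enumerate}
\end{mainthm}

The proof in \cite[\S 3]{RTZ} composes five separate surjectivity results:
for algebras over a field, faithfully flat maps, affinizations, open substacks
and generic points. We show instead that a function on a chart of $\sX$ which
has a $q$-th root over $\sV$ already has one on the chart (see~\ref{roots}).
The required reduction of the structure group is then given by the formula
$y\mapsto (y^q)^{1/q}$.

The statements in \cite{RTZ} also allow characteristic $0$. In that case there
is nothing to prove about the groups, since local group schemes and purely
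inseparable extensions are trivial.

We know of no proofs of these theorems other than those of \cite{RTZ}, and we
keep several ideas from there. Proposition~\ref{matrix} is the counterpart for
torsors of \cite[Lemma 1.2]{RTZ}, where a matrix over $E^\perf$ is regarded as
a matrix over $K^\perf$. We recover $E$ from $\alpha_q$-torsors, which are
computed in \cite[Lemma 2.18]{RTZ}. Testing surjectivity on sections of
$\sP/H$, and the relevance of $p$-th roots over a field, come from
\cite[Lemmas 3.4 and 3.5]{RTZ}, while Lemma~\ref{generic} takes the place of
\cite[Lemma 3.10]{RTZ}. For open subsets of normal schemes, surjectivity goes
back to \cite[Chapter II]{No82}. Lemma~\ref{powers} is well known and is used,
for instance, in \cite{Zh18}. Fibers of Frobenius are a standard source of
local torsors, see \cite{Ot18} and \cite[\S 5]{BM25}. No result of these
papers is used in our proofs.

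There are three sections. In Section~\ref{sec:fields} we prove
Theorem~\ref{thm I}. In Section~\ref{sec:stacks}, which is independent of the
others, we check by Nori's method that a group satisfying \eqref{UP} exists,
so that gerbes are not needed for this either. In
Section~\ref{sec:surjectivity} we prove Theorem~\ref{thm II}.

\section{The local Nori fundamental group of a purely inseparable extension}
\label{sec:fields}

Groups act on torsors on the right, and $q$ always denotes a power of $p$. A
homomorphism of affine group schemes over $k$ is a closed embedding (resp.\
surjective) when the map of Hopf algebras is surjective (resp.\ injective).
The Hopf algebra $k[\pi]$ of a pro-local group scheme $\pi$ is the union of
the $k[G]$, where $G$ runs through the local quotients of $\pi$. Given a
homomorphism $\rho\colon G\to N$, an $N$-torsor $Q$ is \emph{induced} by a
$G$-torsor $P$ if there is a $\rho$-equivariant map $P\to Q$ over the base.
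We then write $Q\simeq\rho_*P$.

\begin{lem}\label{powers}
Let $G$ be a local group scheme, let $\m\subseteq k[G]$ be its augmentation
ideal, and choose $q$ with $\m^q=0$. If $\Spec B\to\Spec R$ is a $G$-torsor,
then $y^q\in R$ for all $y\in B$.
\end{lem}

\begin{proof}
The coaction $\delta\colon B\to B\otimes_k k[G]$ satisfies
$\delta(y)-y\otimes 1\in B\otimes_k\m$. Taking $q$-th powers gives
$\delta(y^q)=y^q\otimes 1$, that is $y^q\in B^G=R$.
\end{proof}

\begin{prop}\label{matrix}
Let $E/K$ be a purely inseparable extension of fields over $k$, let $G$ be a
local group scheme and let $P=\Spec B$ be a $G$-torsor over $E$. Then there
are a closed embedding $\rho\colon G\to N$ of local group schemes and an
$N$-torsor $Q$ over $K$ such that $Q_E\simeq\rho_*P$.
\end{prop}

\begin{proof}
The isomorphism $P\times_kG\to P\times_EP$, $(x,h)\mapsto(x,xh)$, gives a
$B$-linear isomorphism $B\otimes_EB\to B\otimes_kk[G]$. Choose a basis $b$ of
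$B$ over $E$ and a basis $e$ of $k[G]$ over $k$. They have the same length
$n$, and we view them as column vectors of functions on $P$ and on $G$. In
these bases the isomorphism has a matrix $u\in\GL_n(B)$. In the same way the
trivial torsor $G$ over $k$, with basis $e$, has a matrix
$\rho\in\GL_n(k[G])$. In other words we have maps $u\colon P\to\GL_{n,E}$ and
$\rho\colon G\to\GL_{n,k}$ such that
\[
b(xh)=u(x)\,e(h)\qquad\text{and}\qquad e(gh)=\rho(g)\,e(h)
\]
for all points $x$ of $P$ and $g,h$ of $G$ with values in an algebra. Hence
\[
u(xg)\,e(h)=b(xgh)=u(x)\,\rho(g)\,e(h).
\]
Taking for $h$ the universal point of $G$ and using that $e$ is a basis, we
obtain
\[
u(xg)=u(x)\,\rho(g).
\]
The same computation for the trivial torsor shows that $\rho$ is a
homomorphism. It is a closed embedding because $e(g)=\rho(g)\,e(1)$, so that
the entries of $\rho$ span $k[G]$.

Choose $q$ such that $\m^q=0$ and $u_{ij}^q\in K$ for all $i,j$. This is
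possible by \ref{powers}, since $E/K$ is purely inseparable and there are
finitely many entries. Let $F\colon\GL_{n,k}\to\GL_{n,k}$ be the homomorphism
which raises each entry to the $q$-th power. Its kernel $N$ is local, and it
contains $\rho(G)$ because the entries of $\rho-1$ lie in $\m$. The matrix
$F(u)$ belongs to $\GL_n(K)$, and the fiber of $F$ over it,
\[
Q=\Spec K[t_{ij}]/(t_{ij}^q-u_{ij}^q),
\]
is non-empty and therefore an $N$-torsor over $K$. The map $u\colon P\to Q_E$
is $\rho$-equivariant, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm I}]
Denote by $\iota\colon\piL(E/k)\to\piL(K/k)$ the natural map, which
corresponds under \eqref{UP} to the pullback of torsors. Let
$\gamma\colon\piL(E/k)\to G$ be a local quotient. By \ref{matrix} there are a
closed embedding $\rho\colon G\to N$ and a homomorphism
$\gamma'\colon\piL(K/k)\to N$ with $\gamma'\iota=\rho\gamma$. So the image of
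$\iota^*$ contains $\gamma^*\rho^*k[N]=\gamma^*k[G]$. As these subalgebras
exhaust $k[\piL(E/k)]$, the map $\iota$ is a closed embedding.

Given $x\in K^\perf$, choose $q$ with $x^q\in K$ and let
$\chi_x\colon\piL(K/k)\to\alpha_q$ correspond to the $\alpha_q$-torsor
$\Spec K[t]/(t^q-x^q)$. This torsor has an $E$-point exactly when $x\in E$.
Therefore
\[
E=\{x\in K^\perf \mid \chi_x \text{ is trivial on } \piL(E/k)\}.
\]
Hence $\piL(E_1/k)\subseteq\piL(E_2/k)$ implies $E_2\subseteq E_1$. The
converse holds by functoriality.
\end{proof}

\section{The local Nori fundamental group of a reduced stack}
\label{sec:stacks}

From now on we use faithfully flat descent, together with the existence of
quotients in the following form \cite[Exp.~V, Th\'eor\`eme 4.1]{SGA3}: if a
finite $k$-group scheme $H$ acts freely on $\Spec B$, then
$\Spec B\to\Spec B^H$ is an $H$-torsor.

The next argument is an unpointed version of
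\cite[Chapter II, Propositions 1 and 2]{No82}. The limit which appears in it
is also considered in \cite[\S 2.2]{Ot18} and \cite[Proposition 2.15]{RTZ}.

\begin{prop}\label{existence}
For every reduced algebraic stack $\sX$ over $k$ there is a pro-local group
scheme $\piL(\sX/k)$ with natural bijections \eqref{UP}. These data are unique
up to a unique isomorphism, and functorial in $\sX$.
\end{prop}

\begin{proof}
Let $\sI$ be the essentially small category of pairs $(G,\sP)$, with $G$ local
and $\sP\in\Hl^1(\sX,G)$. An arrow $(G,\sP)\to(G',\sP')$ is a homomorphism
$a\colon G\to G'$ such that $a_*\sP\simeq\sP'$. We claim that $\sI$ is
cofiltered. It contains $(1,\sX)$, and $(G\times G',\sP\times_\sX\sP')$ maps
to both $(G,\sP)$ and $(G',\sP')$. It remains to equalize two arrows
$a,b\colon(G,\sP)\to(G',\sP')$.

Choose maps $\alpha,\beta\colon\sP\to\sP'$ over $\sX$ which are equivariant
for $a$ and $b$ respectively, and define $\phi\colon\sP\to G'$ by
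$\beta(x)=\alpha(x)\phi(x)$. Then $\phi$ is equivariant for the action
$y\cdot g=a(g)^{-1}y\,b(g)$ of $G$ on $G'$. The stabilizer of $1\in G'$ is the
equalizer $H\subseteq G$ of $a$ and $b$, and the orbit of $1$ is a closed
subscheme $H\backslash G\subseteq G'$. The closed substack
$\phi^{-1}(H\backslash G)$ of $\sP$ is $G$-stable, so it descends to a closed
substack of $\sX$. The latter contains all the points of $\sX$, because $G'$
has only one point, and so it equals $\sX$, which is reduced. Thus $\phi$ is
an equivariant map $\sP\to H\backslash G$. Its fiber $\sQ=\phi^{-1}(1)$ is
then an $H$-torsor inducing $\sP$, and $(H,\sQ)\to(G,\sP)$ equalizes $a$
and~$b$.

Set $\piL(\sX/k)=\varprojlim_{(G,\sP)\in\sI}G$. If $G'$ is local, then $k[G']$
is finite dimensional, so
\[
\Hom_k(\piL(\sX/k),G')=\varinjlim_{(G,\sP)}\Hom_k(G,G').
\]
The map $(G,\sP,a)\mapsto a_*\sP$ from this colimit to $\Hl^1(\sX,G')$ is
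bijective, with inverse $\sP'\mapsto(G',\sP',\id)$. Uniqueness and
functoriality follow from Yoneda's lemma, since a homomorphism to a pro-local
group scheme is a compatible family of homomorphisms to local ones.
\end{proof}

\section{Surjectivity over a normal base}\label{sec:surjectivity}

In this section $\sX$ is a normal, quasi-separated and irreducible algebraic
stack over $k$, and $\Spec\Omega\to\sX$ is a geometric generic point. Thus
$\Omega$ is algebraically closed, and the corresponding point $\xi\in|\sX|$
lies in every non-empty open subset. A \emph{chart} of an algebraic stack is a
smooth map to it from an affine scheme. Normality means that the local rings
of all charts of $\sX$ are integrally closed domains; no Noetherian hypothesis
is made. Subscripts denote base change over $\sX$.

\begin{lem}\label{generic}
Let $U=\Spec R$ be a chart of $\sX$ and let $L$ be a localization of $R$ which
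is a field. Then $\Spec L\times_\sX\Spec\Omega$ is non-empty and reduced.
\end{lem}

\begin{proof}
The diagonal of $\sX$ is quasi-compact, so $U_\Omega$ is quasi-compact and has
a surjective chart $\Spec C$. The ring $C$ is smooth over $\Omega$, hence
reduced. If $r\in R$ is non-zero then, as $R$ is reduced, the image of
$\Spec R[1/r]$ in $|\sX|$ is a non-empty open subset. It contains $\xi$, so
$C[1/r]\neq0$. This shows that $R\to C$ is injective. Therefore the
localization $C\otimes_RL$ of $C$ is non-zero and reduced, and its spectrum is
a surjective chart of $\Spec L\times_\sX\Spec\Omega$.
\end{proof}

\begin{lem}\label{roots}
Let $\sV\to\sX$ be a map of algebraic stacks such that $\sV_\Omega$ is
non-empty and reduced, and let $U=\Spec R$ be a chart of $\sX$. If $a\in R$
becomes the $q$-th power of a function on $\sV_U$, then $a$ has a unique
$q$-th root in $R$.
\end{lem}

\begin{proof}
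On a reduced scheme $q$-th roots are unique, so local roots glue. It is thus
enough to find a root in each local ring $R_\p$ and, by normality, to find one
in the fraction field $L$ of $R_\p$.

By \ref{generic}, $\Spec L\times_\sX\Spec\Omega$ has a point with values in an
algebraically closed field $M$. The stack
$\sV_L\otimes_LM\simeq\sV_\Omega\otimes_\Omega M$ is non-empty, and it is
reduced because $\Omega$ is algebraically closed. So $\sV_L$ has a chart
$\Spec D$ with $D\neq0$, and $D\otimes_LM$ is reduced. Pick $z\in D$ and
$c\in M$ with $z^q=a$ and $c^q=a$. Then $(z\otimes1-1\otimes c)^q=0$, whence
$z\otimes1=1\otimes c$. If $\lambda\colon D\to L$ is a linear form with
$\lambda(1)=1$, applying $\lambda\otimes\id$ gives $c=\lambda(z)\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm II}]
Let $\gamma\colon\piL(\sX/k)\to G$ be a local quotient, let $\sP$ be the
corresponding torsor, and let $H\subseteq G$ be the image of $\piL(\sV/k)$. We
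must show that $H=G$. It suffices to construct a section of $\sP/H\to\sX$.
Indeed, the pullback of $\sP\to\sP/H$ along a section is an $H$-torsor
inducing $\sP$, so that $\gamma$ factors through $H$ by \eqref{UP}.

Again by \eqref{UP}, the torsor $\sP_\sV$ is induced by an $H$-torsor $\sQ$,
and this gives a map $\sV=\sQ/H\to\sP/H$ over $\sX$. Let $U=\Spec R$ be a
chart of $\sX$ and write $\sP_U=\Spec B$, so that $(\sP/H)_U=\Spec B^H$.
Choose $q$ as in \ref{powers}. For $y\in B^H$ the element $y^q$ lies in $R$,
and on $\sV_U$ it is the $q$-th power of the pullback of $y$. By \ref{roots}
there is a unique $s(y)\in R$ such that
\[
s(y)^q=y^q.
\]
By the uniqueness of roots in $R$, the map $s\colon B^H\to R$ is a
homomorphism of $R$-algebras. It is the only one, since any such homomorphism
satisfies the displayed equation. Thus $\sP/H\to\sX$ has exactly one section
over each chart. These sections agree on the fiber product of any two charts,
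which is itself covered by charts, so they descend to a section over $\sX$.

Finally we check the two special cases. In case (1) the image of $f$ contains
$\xi$, so $\sV_\Omega$ is non-empty, and it is reduced by hypothesis. Case (2)
is \ref{generic}, applied to an affine neighborhood of the given generic point
and to its local ring at that point.
\end{proof}

\begin{rmk}
Quasi-separatedness is used only in \ref{generic}, but it cannot be dropped.
Let $K\supseteq k$ be an imperfect field, and let $R$ be the ring of sequences
$(x_n)_{n\in\mathbb Z}$ in $K^{1/p}$ which are equal to one and the same
element of $K$ for all but finitely many $n$. Then
$\Spec R=\mathbb Z\cup\{\infty\}$, with local ring $K^{1/p}$ at each integer
and $K$ at $\infty$. The quotient $[\Spec R/\mathbb Z]$ by the shift is normal
and irreducible, and contains $\Spec K^{1/p}$ as a dense open substack. For
$a\in K\setminus K^p$, the $\alpha_p$-torsor $t^p=a$ is trivial on this open
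substack and non-trivial at $\infty$. Hence the open embedding is not
surjective on local fundamental groups.
\end{rmk}

\end{document}
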